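\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
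\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spl}{Spl}

\title[Roots and points on Fano threefolds of index 2]{Roots and points on Fano threefolds of index 2, without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altavilla, Petkovi\'c and Rota described a moduli space of stable objects in the Kuznetsov component of a Fano threefold $Y$ of Picard rank 1 and index 2. It consists of a copy of $Y$ and of the roots of the hyperplane sections of $Y$. We give a short proof of their theorem, in which one Euler characteristic estimate replaces wall-crossing. We also deduce the categorical Torelli theorem for all smooth quartic double solids, without Fourier--Mukai kernels or Hodge theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived category of a Fano threefold of Picard rank 1 is built from a few exceptional bundles and a residual subcategory, the Kuznetsov component. Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} equipped these components with Bridgeland stability conditions. One can therefore form moduli spaces of their objects, and look for the threefold inside them.

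Let $Y$ be a smooth complex Fano threefold with $\operatorname{Pic}Y=\mathbb ZH$ and $K_Y=-2H$. Put $d=H^3\in\{1,\dots,5\}$ and $\sO=\sO_Y$. The Kuznetsov component is
\[
\Ku(Y)=\{E\in D^b(Y)\mid \RG(E)=\RG(E(-1))=0\}.
\]
We study the moduli space $\sM_\sigma(w)$ of semistable objects of class $w=[\sO_S]-[\sO_p]$, where $S\in|H|$, $p$ is a point, and $\sigma$ is the stability condition of \cite{BLMS}.

\subsection*{Summary of the results}

There are two evident kinds of objects of class $w$. The \emph{roots} of $Y$ are the sheaves $\sO_S(D)$ with $S\in|H|$, $D\cdot H=0$ and $D^2=-2$ (see Definition~\ref{def:root} for singular $S$). The others are the non-split extensions
\begin{equation}\label{eq:Ep}
\sO(-1)[1]\to E_p\to I_p,\qquad p\in Y.
\end{equation}
Our purpose is a simpler proof of the main result of Altavilla, Petkovi\'c and Rota \cite[Theorem~1.2]{APR}. We obtain it in the following form, which adds projectivity in degrees 1 and 2.

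\begin{thm}[\emph{cf.} Theorem \ref{thm:structure}, Propositions \ref{prop:high} and \ref{prop:low}]\label{thm:main}
The space $\sM_\sigma(w)$ is projective, and in particular proper. It is the disjoint union of a closed subvariety $\sY\simeq Y$, whose points are the $E_p$, and an open subscheme $\sC$, whose points are the roots of $Y$.

Suppose that $d\ge3$ or that $Y$ is general. Then $\sC$ is smooth and irreducible of dimension $d+1$. If $d\geq3$, then $\sY\subset\overline{\sC}$ and $\sM_\sigma(w)$ is irreducible. If $d\le2$, then $\sY$ and $\overline{\sC}$ are two distinct irreducible components.
\end{thm}

The main step is to list the stable objects. We read off their cohomology sheaves from the two vanishings that define $\Ku(Y)$, by means of the inequality \eqref{eq:key}. Each object on the list is locally a square matrix, and its determinant provides sections of an ample line bundle. To study $\sC$ we use a linear presentation of a root if $d\geq3$, and a $2\times2$ matrix if $d\le2$.

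The list also gives a short proof of the application \cite[Theorem~1.3]{APR}, with no generality assumption.

\begin{thm}[\emph{cf.} Section \ref{sec:torelli}]\label{thm:torelli}
Two smooth quartic double solids $Y$ and $Y'$ are isomorphic if and only if there is a $\C$-linear exact equivalence $\Ku(Y')\simeq\Ku(Y)$.
\end{thm}

\subsection*{Related work}

The proof in \cite{APR} passes from Gieseker stability to $\sigma$ by wall-crossing in tilt stability. It uses Li's inequality for $\ch_3$, the classification of singular del Pezzo surfaces, and Riemann--Roch corrections at their singular points. For $d=3,4,5$ it invokes three separate descriptions of the moduli space, among them \cite{BBF}. None of this is needed below, nor are the general properness and projectivity theorems of \cite{BLM,ALT,MY}. We use no result of \cite{APR}, but we borrow from it the objects $E_p$ and the mutation of families of sheaves. The supplements in \cite[\S5]{APR}, on the Abel--Jacobi map, the intersection of the components and their classical models, are not treated here.

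Several ingredients are known ideas. Roots are twists of Ulrich sheaves, for which linear presentations and matrix factorizations are standard tools \cite{Bea}. The connectedness argument in Proposition~\ref{prop:high} is Mukai's, in the form of \cite{KLS}; it was applied to cubic threefolds in \cite{LLPZ}. The last paragraph of the proof of Theorem~\ref{thm:structure} adapts the positivity lemma of \cite{BM}.

Theorem~\ref{thm:torelli} is known in this generality. Bayer and Perry \cite[Remark~7.5]{BP} derive it from Hodge theory, given that all equivalences are of Fourier--Mukai type \cite{LPZ}. Feyzbakhsh, Liu and Zhang \cite{FLZ} recover $Y$ as a Brill--Noether locus, after classifying a second moduli space. Like them, we test objects against the projections of skyscraper sheaves. We concentrate on the objects fixed by the covering involution, which are studied in general in \cite{PPZ}. Lemma~\ref{lem:images} shortens an argument of \cite{BMMS} and \cite[\S6]{APR}.

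\subsection*{Structure of the paper}

Section~\ref{sec:prelim} recalls $\sigma$ and fixes notation, and Section~\ref{sec:sections} treats sheaves on hyperplane sections. In Section~\ref{sec:moduli} we classify the stable objects and prove the first half of Theorem~\ref{thm:main}. Section~\ref{sec:cases} proves the second half, and Section~\ref{sec:torelli} proves Theorem~\ref{thm:torelli}.

\section{Preliminaries}\label{sec:prelim}

We have $\RG(\sO)=\C$ and $\RG(\sO(-1))=0$. By Serre duality, $E$ lies in $\Ku(Y)$ if and only if
\begin{equation}\label{eq:dual}
\RHom(E,\sO(-1))=\RHom(E,\sO(-2))=0.
\end{equation}
The numerical Grothendieck group of $\Ku(Y)$ has a basis $v,w$ in which the Euler form is $\left(\begin{smallmatrix}-1&-1\\1-d&-d\end{smallmatrix}\right)$ \cite[Proposition~3.9]{Kuz09}. A numerical class on $Y$ is determined by its Hilbert polynomial, and that of $w$ is $dt(t+1)/2$. We have $\ch_{\le2}(w)=(0,H,-H^2/2)$.

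\subsection{The stability condition}\label{sec:sigma}

For $E\in D^b(Y)$ with $c_1(E)=cH$, define integers
\[
\deg E=2c+\rk E,\qquad \rho(E)=\chi(E)-\chi(E(-1)).
\]
Then $\rho(\sO)=\rho(\sO(-1))=1$, and $\rho$ vanishes on $\Ku(Y)$. A sheaf of dimension at most 1 has $\rho\ge0$, with equality exactly when it has finite length.

As in \cite{APR}, take $\beta=-\frac12$ and $0<\alpha\ll1$. By Riemann--Roch, the central charge $Z=H^2\ch_1^\beta+i(H\ch_2^\beta-\frac{\alpha^2}2H^3\ch_0)$ equals
\[
Z=\tfrac d2\deg+\,i(\rho-\lambda\rk),\qquad \lambda=1-\tfrac d8+\tfrac{\alpha^2d}2>0 .
\]
We need the following features of the construction in \cite[\S2 and Theorem~6.8]{BLMS}.
\begin{enumerate}[(S1)]
\item The heart $\sB=\operatorname{Coh}^\beta(Y)$ consists of the complexes with cohomology in degrees $-1$ and $0$ such that $\sH^{-1}$ is torsion-free, its subsheaves have $\deg\le0$, and the nonzero torsion-free quotients of $\sH^0$ have $\deg>0$. In particular $\deg\ge0$ on $\sB$.
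\item Tilt slopes $>0$ and $\le0$ define a torsion pair $(\sT,\sF)$ in $\sB$. A nonzero subobject of an object of $\sF$ has $\deg>0$ and $\im Z\le0$. An object of $\sT$ has $\im Z\geq0$, with equality only for sheaves of finite length.
\item With $\sA=\Ku(Y)\cap\langle\sF[1],\sT\rangle$, the pair $\sigma=(\sA,Z)$ is a stability condition on $\Ku(Y)$.
\end{enumerate}
Since $\im Z=-\lambda\rk$ on $\Ku(Y)$, every nonzero $A\in\sA$ satisfies
\begin{equation}\label{eq:sign}
\rk A<0,\qquad\text{or}\qquad \rk A=0\ \text{ and }\ \deg A\le-2 .
\end{equation}
So an object $A\in\sA$ of rank 0 has length at most $-\frac12\deg A$, and those of class $-w$ are simple. The points of $\sM\coloneqq\sM_\sigma(w)$ are therefore the objects $E$ of class $w$ with $E[1]\in\sA$. They are all stable. Between two of them there are no negative Ext groups, and a nonzero morphism is an isomorphism.

\subsection{Families and mutations}\label{sec:families}

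By \cite{Lie}, the complexes $E\in D^b(Y)$ with $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$ form a quasi-separated algebraic space $\Spl$, locally of finite type. Its tangent space at $E$ is $\Ext^1(E,E)$, and obstructions lie in $\Ext^2(E,E)$. Hence
\begin{equation}\label{eq:dim}
\dim_E\Spl\ \geq\ \ext^1(E,E)-\ext^2(E,E),
\end{equation}
and $\Spl$ is smooth at $E$ if $\Ext^2(E,E)=0$. We will see that $\sM$ is open in $\Spl$.

Let $\mathbb R(E)$ be the right mutation of $E$ through $\sO(-1)$, defined by the triangle
\[
\mathbb R(E)\to E\to\sO(-1)\otimes\RHom(E,\sO(-1))^\vee .
\]
The same formula applies to families and commutes with base change. The functor $\mathbb R$ kills $\sO(-1)$ and fixes the objects of $\Ku(Y)$. Since
\[
\RHom(I_p,\sO(-1))=\RHom(\sO_p,\sO(-1))[1]=\C[-2],
\]
we have $\mathbb R(I_p)=E_p$. Thus $\RHom(E_p,\sO(-1))=0$. Also $\RG(E_p)=0$ by \eqref{eq:Ep}, so $E_p\in\Ku(Y)$.

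The class of \eqref{eq:Ep} generates the sheaf $\mathcal{E}xt^2(I_p,\sO(-1))$, as does the Koszul resolution of $I_p$. So near $p$, the complex $E_p$ is the middle Koszul differential $\bigwedge^2\sO^3\to\sO^3$. Away from $p$ it is locally $\sO\xrightarrow{0}\sO$.

\section{Hyperplane sections and their roots}\label{sec:sections}

Every $S\in|H|\simeq\mathbb P^{d+1}$ is integral, because $H$ generates $\operatorname{Pic}Y$, and is Gorenstein with $\omega_S=\sO_S(-1)$. We do not need $S$ to be normal.

\begin{definition}\label{def:root}
A \emph{root} of $Y$ is a reflexive sheaf $\sO_S(D)$ of rank one on some $S\in|H|$, viewed as a sheaf on $Y$, with $D\cdot H=0$ and $D^2=-2$. If $D$ is not Cartier, these two numbers are defined by the Riemann--Roch formula $\chi(\sO_S(D+tH))=1+\frac12(D+tH)(D+(t+1)H)$.
\end{definition}

Equivalently, a root is a Cohen--Macaulay sheaf of dimension 2 and class $w$, that is, a sheaf of class $w$ and projective dimension one on $Y$. A general $S$ is a smooth del Pezzo surface of degree $d$, so its set of roots is finite and nonempty.

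\begin{remark}
On a singular surface, the condition $D^2=-2$ of \cite[Definition~3.1]{APR} has to be read in this way. Suppose that $S$ has one node, and take a root of the minimal resolution that has degree 1 on the exceptional curve. Its direct image is reflexive of class $w$, and so is a point of $\sM$ by Proposition~\ref{prop:list}. Its self-intersection in the sense of Mumford is $-\frac32$.
\end{remark}

\begin{lemma}\label{lem:sheaves}
Let $T$ be a pure sheaf of dimension 2 with Hilbert polynomial $dt(t+1)/2+k$.
\begin{enumerate}[\upshape(a)]
\item $T$ is torsion-free of rank one on some $S\in|H|$, and $H^0(T(-1))=H^2(T)=0$.
\item If $k=0$, then either $T$ is a root and lies in $\Ku(Y)$, or $T$ is the ideal sheaf $I_{p|S}$ of a point of $S$. The latter is not a root and does not lie in $\Ku(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $c_1(T)=H$. A nonzero map between torsion-free sheaves of rank one on $S$ is injective, and $\chi(\sO_S(t))=dt(t+1)/2+1$. Comparing Hilbert polynomials, we get $\Hom(\sO_S(1),T)=0$ and $H^2(T)^\vee=\Hom(T,\sO_S(-1))=0$.

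Let $k=0$. The same comparison gives $H^0(T)=0$, and shows that $H^2(T(-1))^\vee=\Hom(T,\sO_S)$ is nonzero exactly when $T\simeq I_{p|S}$. That sheaf has depth 1 at $p$. In the remaining case, $\chi(T)=\chi(T(-1))=0$ gives $T\in\Ku(Y)$. If this $T$ had depth 1 at a point $p$, there would be a pure extension $0\to T\to T^+\to\sO_p\to0$. As $H^1(T(-1))=0$, we would get $H^0(T^+(-1))\neq0$, contrary to (a).
\end{proof}

\section{Construction of the moduli space}\label{sec:moduli}

In this section $Y$ is arbitrary.

\subsection{The stable objects}

\begin{proposition}\label{prop:list}
The points of $\sM$ are exactly the roots of $Y$ and the objects $E_p$.
\end{proposition}

We first show that these objects are stable, and then how to recognize $E_p$.

\begin{lemma}\label{lem:heart}
If $E\in\Ku(Y)$ is a torsion sheaf or one of the $E_p$, then $E[1]\in\sA$.
\end{lemma}

\begin{proof}
We have $E\in\sB$, and must show that its largest subobject $A\in\sT$ is zero. By (S3), the inclusion $\Ku(Y)\subset D^b(Y)$ is t-exact for the hearts $\sA$ and $\langle\sF[1],\sT\rangle$. As $A$ is a cohomology object of $E$ for the second heart, it lies in $\sA$. Suppose $A\neq0$. Since $\deg A\geq0$, \eqref{eq:sign} gives $\rk A<0$.

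If $E$ is a sheaf then so is $A$, a contradiction. If $E=E_p$, consider the exact sequence
\[
0\to\sH^{-1}(A)\to\sO(-1)\to\sH^{-1}(E/A)\to\sH^0(A)\to I_p .
\]
As $\rk A<0$, the sheaf $\sH^{-1}(A)$ has rank 1 and $\sH^0(A)$ is torsion. So the torsion-free sheaf $\sH^{-1}(E/A)$ has rank 0 and vanishes, and then $\sH^0(A)\subset I_p$ vanishes too. Thus $A=\sO(-1)[1]$, which is not in $\Ku(Y)$.
\end{proof}

\begin{lemma}\label{lem:recognize}
Let $E\in\Ku(Y)$ have cohomology sheaves in degrees $-1,0,1$. Suppose that $\sH^{-1}(E)=\sO(-1)$, that $\sH^0(E)$ is isomorphic to $\sO$ outside a finite set, and that $\sH^1(E)$ has finite length. Then $E\simeq E_p$ for some $p$.
\end{lemma}

\begin{proof}
Since $\RG(\sO(-1))=0$, the truncation $\tau_{\geq0}E$ has no cohomology. Hence $T=\sH^0(E)$ satisfies $H^0(T)=H^1(T)=0$ and $H^2(T)\simeq H^0(\sH^1(E))$. The vanishing of $H^0(T)$ rules out torsion, so $T$ is the ideal of a nonempty finite scheme. The vanishing of $H^1(T)$ then gives $T=I_p$, and so $\sH^1(E)=0$. Finally, $E$ is not split because $\sO(-1)\notin\Ku(Y)$.
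\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:list}]
The listed objects are points of $\sM$ by Lemmas \ref{lem:sheaves} and \ref{lem:heart}. Conversely, let $E\in\sM$. There is a triangle $F\to E\to Q[-1]$ with $F\in\sF$ and $Q\in\sT$. Since $\im Z(E)=0$, (S2) shows that $\im Z(F)=0$ and that $Q$ has finite length. The cohomology sheaves of $E$ are thus $G=\sH^{-1}(F)$, $T=\sH^0(F)$ and $Q$. The first two have the same rank $r$, and $\deg F=2$.

Suppose $r=0$. Then $G=0$, and $T=F$ is pure of dimension 2 by (S2). The vanishing of $\RG(E)$ and Lemma~\ref{lem:sheaves}(a) give $H^0(Q)\simeq H^2(T)=0$. So $E=T$, and $E$ is a root by Lemma~\ref{lem:sheaves}(b).

Suppose $r>0$. Let $T_0\subset T$ be the torsion subsheaf, and put $T_1=T/T_0$. We have $\deg G[1]\geq1$ by (S2), $\deg T_1\geq1$ by (S1), and $\deg T_0\ge0$. These numbers add up to 2, so
\[
\deg G=-1,\qquad\deg T_1=1,\qquad\dim T_0\le1 .
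\]
Let $A$ be the kernel of $F\to T_1$ in $\sB$, and let $B$ be the cone of $A\to E$. There are triangles
\[
G[1]\to A\to T_0,\qquad T_1\to B\to Q[-1].
\]
By (S2), $\im Z(T_1)=-\im Z(A)\geq0$, that is, $\rho(T_1)\geq\lambda r>0$. For $t=0,-1$ we have $H^i(B(t))\simeq H^{i+1}(A(t))$, because $E\in\Ku(Y)$. The two triangles show that this group vanishes for $i<0$ and for $i>1$, and that for $i=1$ it is a quotient of $H^3(G(t))$. Using Serre duality, we obtain
\begin{equation}\label{eq:key}
0<\rho(T_1)=\rho(B)\le h^0(B)+h^1(B(-1))\le \hom(\sO,T_1)+\hom(G,\sO(-1)).
\end{equation}

If there is a nonzero map $\sO\to T_1$, its cokernel has degree 0, and is torsion by (S1). If there is a nonzero map $G\to\sO(-1)$, its image has degree at most $-1$. Its kernel $K$ then gives a subobject $K[1]\subset F$ of degree at most 0, so $K=0$ by (S2). In both cases $r=1$.

It follows that $G=I_V(-1)$ and $T_1=I_W$ for subschemes $V,W$ of dimension at most 1. The sheaf $\sO_V(-1)$ is a subobject of $G[1]\subset F$ of degree 0, so $V=\emptyset$. Now $\rho(E)=0$ reads $\rho(T_0)=\rho(\sO_W)$, while $\rho(T_1)>0$ reads $\rho(\sO_W)<1$. Hence $\sO_W$ and $T_0$ have finite length, and Lemma~\ref{lem:recognize} applies.
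\end{proof}

\subsection{The moduli space $\sM_\sigma(w)$}

\begin{thm}\label{thm:structure}
The set $\sM$ is open in $\Spl$ and is a projective scheme. The roots form an open subscheme $\sC$, and $p\mapsto E_p$ is a closed embedding of $Y$ with image $\sY=\sM\setminus\sC$.
\end{thm}

\begin{proof}
\emph{Openness.} The objects of $\Ku(Y)$ of class $w$ and Tor-amplitude $[-1,0]$ form an open subset of $\Spl$ containing $\sM$. Each such $E$ is locally a square matrix. The roots are those for which the matrix is generically invertible, so $\sC$ is open. It is also an open condition that the corank be at most 1 outside a finite set, and the $E_p$ satisfy it. Suppose that $E$ satisfies it and is not a root. Then $\sH^{-1}(E)$ is reflexive of rank one, say $\sO(-m)$, and $\sH^0(E)$ is $\sO(1-m)$ outside a finite set. From $\ch_2(E)=-H^2/2$ we get $m=1$, and $E\simeq E_p$ by Lemma~\ref{lem:recognize}.

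\emph{Properness.} Take two families of points of $\sM$ over a discrete valuation ring, with isomorphic generic fibres. After rescaling, the isomorphism extends to a map that is nonzero on the closed fibre. By stability that map is an isomorphism. So $\sM$ is separated.

By Lemma~\ref{lem:sheaves}, the Gieseker semistable sheaves of class $w$ are the roots and the $I_{p|S}$, and they are stable. They form a projective scheme $N$ \cite[Theorem~4.3.4]{HL}. The mutation $\mathbb R$ fixes the roots and sends $I_{p|S}=I_p/\sO(-1)$ to $E_p$. It defines a surjective morphism $N\to\sM$, so $\sM$ is proper.

\emph{The embedding.} Mutating the ideal of the diagonal, whose normal bundle has determinant $\sO(2)$, gives a family
\begin{equation}\label{eq:family}
\sO(-1)\boxtimes\sO(-1)[1]\to\mathbb R(I_\Delta)\to I_\Delta
\end{equation}
with fibres $E_p$. Pull it back along a morphism $g$ from any scheme to $Y$. Then $\sH^0$ is the ideal sheaf of the graph of $g$, and the second Fitting ideal of this sheaf cuts out the graph. So $Y\to\sM$ is a proper monomorphism, that is, a closed embedding.

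\emph{Projectivity.} Since $\chi(v,w)=-1$, there is a universal family $\sE$ on $Y\times\sM$. Write $\det\sE=\sO(1)\boxtimes L$. As $\sE$ has rank 0, the line bundle $L$ does not depend on the choice of $\sE$, and \eqref{eq:family} gives $L|_\sY=\sO(1)$. The determinants of the local square matrices glue to a section
\[
\delta\in H^0(\det\sE)=H^0(Y,\sO(1))\otimes H^0(\sM,L).
\]
It vanishes at $E_p$, and at a root it is the equation of the support. So the components of $\delta$ span a linear system in $|L|$ with base locus $\sY$, which defines the support map $\sC\to|H|$.

A line bundle $L$ on a proper algebraic space is ample if $L^{\dim V}\cdot V>0$ for every integral closed subspace $V$ \cite[Theorem~3.11]{Kol}. This is clear for $V\subset\sY$ and for points. For other $V$, by induction on the dimension, it suffices to find a nonzero section of $L|_V$ that has a zero. Our linear system provides one, unless $V$ lies in a fibre of $\sC\to|H|$.

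It remains to show that a family $\sE_C$ of roots with constant support, over a smooth connected projective curve $C$, is constant. Twist it by a sufficiently ample line bundle on $C$ and push it forward to $Y$. The result is a torsion sheaf $G\in\Ku(Y)$ that surjects onto every member of the family. By Lemma~\ref{lem:heart} and \eqref{eq:sign}, $G[1]$ is an object of $\sA$ of finite length. It has finitely many simple quotients up to isomorphism, so $C\to\sM$ is constant.
\end{proof}

\section{Description of $\sM_\sigma(w)$ by degree}\label{sec:cases}

Propositions \ref{prop:high} and \ref{prop:low} complete the proof of Theorem~\ref{thm:main}.

\subsection{Degrees 3, 4 and 5}

In these degrees $H$ embeds $Y$ in $\mathbb P^{d+1}$.

\begin{lemma}\label{lem:ext}
If $d\geq3$, then $\Ext^i(E,T)=0$ for all $E\in\sM$, $T\in\sC$ and $i\geq2$.
\end{lemma}

\begin{proof}
We have $H^1(T)=H^2(T(-1))=0$, so $T$ is 1-regular on $\mathbb P^{d+1}$. As $H^0(T)=0$, it has a presentation with generators of degree 1 and relations of degree 2. Restricting to $Y$, we get an exact sequence
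\[
0\to K\to\sO(-2)^b\to\sO(-1)^a\to T\to0 .
\]
By \eqref{eq:dual}, $\Ext^i(E,T)\simeq\Ext^{i+2}(E,K)$, which vanishes if $E$ is a sheaf. For $E=E_p$, this group embeds by \eqref{eq:Ep} in $H^{i+1}(K(1))\simeq H^{i-1}(T(1))$, which vanishes by regularity.
\end{proof}

\begin{proposition}\label{prop:high}
If $d\geq3$, then $\sC$ is smooth, irreducible of dimension $d+1$, and dense in $\sM$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ext}, $\sC$ is smooth of dimension $1-\chi(w,w)=d+1$. Let $X\subset\sM$ be the closure of one of its components, and let $T$ be any root. By the same lemma, the complexes $\RHom(E,T)$ for $E\in X$ are the fibres of a map of vector bundles $W^0\to W^1$ on $X$, with $\rk W^1-\rk W^0=d$. This map fails to be injective exactly where $E\simeq T$.

If $T\notin X$, its cokernel is a bundle of rank $d$, so $c_{d+1}(W^1-W^0)=0$. If $T\in X$, it degenerates at one point, which is the expected codimension $d+1$. Then $c_{d+1}(W^1-W^0)$ has positive degree by the Porteous formula \cite[Theorem~14.4]{Ful}. By Grothendieck--Riemann--Roch, applied on a resolution of $X$, this degree depends only on $\ch(T)\in H^*(Y,\mathbb Q)$. Therefore $X$ contains every root.

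By \eqref{eq:dual} we have $\Ext^i(E_p,E_p)\simeq\Ext^i(E_p,I_p)$. This group sits between $\Ext^i(I_p,I_p)$ and $H^{i-1}(I_p(1))$ in an exact sequence, and both vanish for $i\geq3$. So \eqref{eq:dim} gives $\dim_{E_p}\sM\geq d+1>\dim\sY$, and $E_p\in\overline\sC$.
\end{proof}

\subsection{Degrees 1 and 2}

Put $e=2/d$, and let $P=\C[x_1,x_2,x_3,z]$ with $\deg x_i=1$ and $\deg z=e$. Then $Y$ is a hypersurface $y^2=f$ in $\mathbb P(1,1,1,e,e+1)$, with $f\in P_{2e+2}$. We call $Y$ general if $f$ lies in a suitable dense Zariski open set. Consider the map
\[
\mu\colon P_1\oplus P_{2e+1}\oplus P_{e+1}\oplus P_2\oplus P_{2e}\to P_{2e+2},\qquad (x,g,a,b,c)\mapsto xg+a^2+bc,
\]
and let $X_f\subset\mu^{-1}(f)$ be the open subscheme where $x\neq0$. At a point of $X_f$, the matrix
\begin{equation}\label{eq:matrix}
\Theta=\begin{pmatrix}a&c\\ b&-a\end{pmatrix}
\end{equation}
has square $f$ modulo $x$. So we can let $y$ act by $\Theta$ on $(P/x)(-1)\oplus(P/x)(-e)$. This is a Cohen--Macaulay module with Hilbert series
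\begin{equation}\label{eq:hilbert}
\frac{q+q^e}{(1-q)^2(1-q^e)}=\sum_{t\geq1}\frac{dt(t+1)}2\,q^t ,
\end{equation}
so the associated sheaf is a root. We obtain a morphism $X_f\to\sC$.

\begin{lemma}\label{lem:matrix}
For every local Artinian $\C$-algebra $\Lambda$ with residue field $\C$, the map $X_f(\Lambda)\to\sC(\Lambda)$ is surjective.
\end{lemma}

\begin{proof}
Let $T$ be a root on $S=\{x=0\}$. Choose $x',x''\in P_1$ with finitely many common zeros on $S$. They form a regular sequence on $T$, and $\overline T=T/x'T(-1)$ has no cohomology. Multiplication by $x''$ is injective on $\overline T$ with cokernel of finite length. Hence $H^0(\overline T(t))=0$ for $t\le0$ and $H^1(\overline T(t))=0$ for $t\geq0$. So $H^1(T(t-1))\to H^1(T(t))$ is injective for $t\le0$ and surjective for $t\geq0$, and $H^1(T(t))=0$ for all $t$. The module $\bigoplus_tH^0(T(t))$ is therefore Cohen--Macaulay, and so is free over the polynomial ring $P/x$. Its Hilbert series is \eqref{eq:hilbert}, so it has a basis of two elements, of degrees $1$ and $e$.

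Let $T_\Lambda$ be a deformation of $T$ over $\Lambda$. By Cramer's rule it is annihilated by its determinant, an element of $P_1\otimes\Lambda$ lifting $x$, which we again call $x$. The vanishing of $H^1$ shows that $\bigoplus_tH^0(T_\Lambda(t))$ is flat over $\Lambda$ and reduces to the module above. Our basis thus lifts to a basis over $(P\otimes\Lambda)/x$. In it, $y$ acts by a matrix $\left(\begin{smallmatrix}a&c\\ b&a'\end{smallmatrix}\right)$ with $a^2+bc=f$ and $(a+a')b=0$. As $S$ is integral, $f$ is not a square in $P/x$. So $b$ is nonzero modulo the maximal ideal of $\Lambda$, and is not a zero divisor. Hence $a'=-a$, and lifting $a,b,c$ to $P\otimes\Lambda$ gives the required point.
\end{proof}

\begin{lemma}\label{lem:fibre}
The general fibre of $\mu$ is smooth and irreducible.
\end{lemma}

\begin{proof}
For $0\le n\le3$, let $\mu_n$ be the analogous map for the ring $P^{(n)}=\C[x_1,\dots,x_n,z]$. Its general fibre is smooth by generic smoothness. We prove irreducibility by induction on $n$. For $n=0$ the general fibre is a smooth affine quadric of positive dimension, defined by setting a nondegenerate quadratic form equal to 1.

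For general $f$, the section $x_3=0$ of $Y$ is a smooth del Pezzo surface, and so has a root. By Lemma~\ref{lem:matrix}, a general element of $P^{(2)}_{2e+2}$ has the form $a^2+bc$. Setting variables to zero, we get the same for $P^{(1)}$ and $P^{(0)}$.

Now let $n\geq1$. Fix a general $f_0=a_0^2+b_0c_0$ in $P^{(n-1)}_{2e+2}$, and put $U=f_0+x_nP^{(n)}_{2e+1}$. Reduction modulo $x_n$ shows that $\mu_n^{-1}(U)$ is the product of $\mu_{n-1}^{-1}(f_0)$ and an affine space, so it is irreducible. The map $\mu_n^{-1}(U)\to U$ has the section
\[
f_0+x_ng\longmapsto(x_n,g,a_0,b_0,c_0).
\]
Its generic fibre is thus smooth and irreducible with a rational point, and so is geometrically irreducible. Hence $\mu_n^{-1}(f)$ is irreducible for general $f\in U$. As $f_0$ was general, the constructible set of $f$ with irreducible fibre is dense.
\end{proof}

\begin{proposition}\label{prop:low}
If $d\le2$ and $Y$ is general, then $\sC$ is smooth and irreducible of dimension $d+1$, and $\sY$ and $\overline\sC$ are the two irreducible components of $\sM$.
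\end{proposition}

\begin{proof}
By the two lemmas, $X_f$ is smooth and irreducible and maps onto $\sC$. So $\sC$ is irreducible. It is also smooth: a $\Lambda$-point of $\sC$ lifts to $X_f$, where it extends over any small extension of $\Lambda$. The general fibre of $\sC\to|H|$ is finite and nonempty, so $\dim\sC=d+1\le3$. The boundary $\overline\sC\setminus\sC$ then has dimension at most 2 and cannot contain $\sY$.
\end{proof}

\section{The categorical Torelli theorem in degree 2}\label{sec:torelli}

Let $Y$ be any smooth quartic double solid, with covering involution $\tau$. We identify the fixed locus of $\tau$ with the quartic K3 surface $R=\{f=0\}\subset\mathbb P^3$. Write $\mathbb L$ for left mutations. By \cite{Kuz19}, the Serre functor of $\Ku(Y)$ is $\tau[2]$, and $\mathsf R=\mathbb L_\sO(-\otimes\sO(1))$ is an autoequivalence of $\Ku(Y)$.

As $\tau$ preserves $H$, it preserves $\sA$. So by Serre duality, $\Ext^i$ between objects of $\sA$ vanishes for $i>2$. For $E\in\sM$, put $\varepsilon=1$ if $\tau E\simeq E$ and $\varepsilon=0$ otherwise. Since $\chi(w,w)=-2$,
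\begin{equation}\label{eq:eps}
\ext^2(E,E)=\hom(E,\tau E)=\varepsilon,\qquad\ext^1(E,E)=3+\varepsilon .
\end{equation}
Primes will refer to a second quartic double solid $Y'$.

\subsection{Invariant objects and their images}

\begin{lemma}\label{lem:fixed}
The $\tau$-invariant points of $\sM$ are the $E_p$ with $p\in R$, and finitely many roots. Such roots exist if and only if $R$ contains a (possibly singular) conic.
\end{lemma}

\begin{proof}
Clearly $\tau E_p\simeq E_{\tau p}$. On roots, $\tau$ replaces the matrix \eqref{eq:matrix} by $-\Theta$. So a root is invariant if and only if there is $J\in\mathrm{GL}_2(\C)$ with
\[
0=J\Theta+\Theta J=\tr(J)\,\Theta+\tr(J\Theta)\,\mathrm{id}\pmod x .
\]
As $\Theta$ is not scalar, this means $\tr J=\tr(J\Theta)=0$. Diagonalizing $J$, we see that the condition is that $a=0$ in some basis. Then $f\equiv bc\pmod x$, and the root is determined by the conic $\{x=b=0\}\subset R$. Every conic in $R$ arises in this way, and a K3 surface contains finitely many.
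\end{proof}

\begin{lemma}\label{lem:images}
An equivalence $u\colon\Ku(Y')\to\Ku(Y)$ with $u(w')=\pm w$ sends every point of $\sM'$ to a shift of a point of $\sM$, and preserves $\tau$-invariance.
\end{lemma}

\begin{proof}
The last claim holds because equivalences commute with Serre functors. Let $E\in\sM'$, with $\varepsilon$ as above, and let $A^j\in\sA$ be the cohomology objects of $uE$. The standard spectral sequence
\[
E_2^{p,q}=\bigoplus_j\Ext^p(A^j,A^{j+q})\Longrightarrow\Ext^{p+q}(uE,uE)
\]
lives in the columns $p=0,1,2$, so the middle column survives. With \eqref{eq:eps}, this gives $\sum_j\ext^1(A^j,A^j)\le3+\varepsilon$.

The Euler form $\chi(kv+lw,kv+lw)=-(k+l)^2-l^2$ is negative definite, so a nonzero $A^j$ has $\chi(A^j,A^j)\le-1$. If $\varepsilon=1$, then $\tau A^j\simeq A^j$, and so $\Ext^2(A^j,A^j)\ne0$. Hence $\ext^1(A^j,A^j)\geq2+\varepsilon$ whenever $A^j\ne0$. Only one $A^j$ can be nonzero, and its class is $-w$ by \eqref{eq:sign}.
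\end{proof}

\subsection{Recovering the branch surface}

Let $\pi=\mathbb L_\sO\mathbb L_{\sO(1)}$ be the left adjoint of the inclusion $\Ku(Y)\subset D^b(Y)$. The object
\[
K_p\coloneqq\pi(\sO_p)\simeq\mathbb L_\sO(I_p(1))[1]\simeq\mathsf R(E_p)[1]
\]
has rank 2. For $G\in\Ku(Y)$, write $G|_p$ for the derived fibre at $p$. Then, naturally in $G$,
\begin{equation}\label{eq:fibre}
\Ext^{k+3}(K_p,G)\simeq\Ext^{k+3}(\sO_p,G)\simeq H^k(G|_p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Only one direction needs proof. Let $u\colon\Ku(Y')\to\Ku(Y)$ be an equivalence. The classes of square $-2$ form two pairs, $\pm w$ and $\pm(2v-w)$. The functor $\mathsf R$ exchanges the pairs, because $\rk K_p\neq0$. After composing $u$ with $\mathsf R$ if necessary, both $u$ and $\mathsf R^{-1}u\mathsf R'$ send $w'$ to $\pm w$.

Apply Lemmas \ref{lem:fixed} and \ref{lem:images} to $\mathsf R^{-1}u\mathsf R'$ and its inverse. We get a bijection $\psi$ from a cofinite subset of $R$ to a cofinite subset of $R'$, such that $u(K'_{\psi(q)})$ is a shift of $K_q$. By \eqref{eq:fibre}, there are integers $n_q$ and linear isomorphisms
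\begin{equation}\label{eq:transport}
H^k(G|_{\psi(q)})\simeq H^{k+n_q}(uG|_q),
\end{equation}
natural in $G\in\Ku(Y')$.

\emph{The map $\psi$ is algebraic.} Put $G_m=\pi'(\sO_{Y'}(-m))$ for $m=1,2$. Since $\RHom(\sO_{Y'}(1),\sO_{Y'}(-m))$ lies in degree 3, the cone of $\sO_{Y'}(-m)\to G_m$ is an iterated extension of copies of $\sO_{Y'}(1)[-2]$, $\sO_{Y'}[-1]$ and $\sO_{Y'}[-2]$. So at every point $p$, the lowest cohomology of $G_m|_p$ is the line $\sO_{Y'}(-m)|_p$, in degree 0. A linear form $s\in H^0(\sO_{Y'}(1))$ induces $\pi'(s)\colon G_2\to G_1$, which acts on these lines as $s(p)$.

Choose a dense open set $U\subset R$ on which $\psi$ is defined and the derived restrictions of $uG_1$ and $uG_2$ have locally free cohomology sheaves. These sheaves commute with taking fibres. By \eqref{eq:transport}, $n_q$ is constant on $U$, and the lowest cohomology sheaves are line bundles $L_1$ and $L_2$. The assignment $s\mapsto u(\pi'(s))$ gives a linear map
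\[
H^0(\sO_{Y'}(1))\to\Hom_U(L_2,L_1).
\]
By naturality of \eqref{eq:transport}, the image of $s$ vanishes at $q$ exactly when $s(\psi(q))=0$. So $\psi|_U$ is the morphism $U\to\mathbb P^3$ defined by this linear system. Being injective, it is birational onto $R'$. A birational map of K3 surfaces is an isomorphism, so $\psi|_U$ extends to $\varphi\colon R\xrightarrow{\sim}R'$.

\emph{The map $\varphi$ is linear.} Let $T'$ be a root on a general $S'\in|H'|$. Then $\Gamma=\varphi^{-1}(S'\cap R')$ is a smooth curve of genus 3 that meets $U$. By \eqref{eq:transport}, the support of $uT'$ meets $U$ exactly in $\Gamma\cap U$. The $E_p$ are supported on all of $Y$, so by Lemma~\ref{lem:images} the object $uT'$ is a shift of a root. Hence $\Gamma$ lies in a plane section of $R$. A smooth plane curve of genus 3 is a quartic, so $\Gamma$ is the whole section. Thus $\varphi^*\sO_{R'}(1)\simeq\sO_R(1)$, the quartics $R$ and $R'$ are projectively equivalent, and $Y\simeq Y'$.
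\end{proof}

\begin{remark}[The meaning of ``general'' in degree 2]
In \cite[\S3]{APR} the explicit assumption is that $R$ contains no line. This suffices for everything in Theorem~\ref{thm:main} except the smoothness of $\sC$, for which conics must be excluded as well.

Indeed, suppose that $R$ contains no line. Every $S\in|H|$ is a double plane branched along a reduced quartic other than four concurrent lines. So $S$ is normal and rational, its class group is countable, and $\sC\to|H|$ has finite fibres. By \eqref{eq:dim} and \eqref{eq:eps}, every component of $\sC$ has dimension 3 and dominates $|H|$. Over the smooth members of $|H|$, the roots form a finite covering. For general $Y$, its restriction to a general pencil is connected, by Proposition~\ref{prop:low} and Bertini's theorem. The pairs consisting of a smooth quartic form and a Lefschetz pencil of plane sections form a connected family, along which the restricted covering is topologically locally trivial. So the covering is connected for every $Y$, and $\sC$ is irreducible.

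By \eqref{eq:eps} and Lemma~\ref{lem:fixed}, the scheme $\sC$ is then smooth if and only if $R$ contains no conic. This is a further condition, since a general quartic through a conic is smooth and contains no line.
\end{remark}

\begin{thebibliography}{BMMS12}

\bibitem[APR22]{APR} M.~Altavilla, M.~Petkovi\'c, F.~Rota, \emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index 2}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~13.

\bibitem[ALT26]{ALT} A.~Aravena, P.~Liu, J.~Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[BBF+20]{BBF} A.~Bayer, S.~Beentjes, S.~Feyzbakhsh, G.~Hein, D.~Martinelli, F.~Rezaee, B.~Schmidt, \emph{The desingularization of the theta divisor of a cubic threefold as a moduli space}, arXiv:2011.12240.

\bibitem[BLM+21]{BLM} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021), 157--325.

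\bibitem[BLMS23]{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i, P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 517--570.

\bibitem[BM14]{BM} A.~Bayer, E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[BP22]{BP} A.~Bayer, A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, arXiv:2202.04195.

\bibitem[Bea18]{Bea} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem[BMMS12]{BMMS} M.~Bernardara, E.~Macr\`i, S.~Mehrotra, P.~Stellari, \emph{A categorical invariant for cubic threefolds}, Adv. Math. \textbf{229} (2012), 770--803.

\bibitem[FLZ23]{FLZ} S.~Feyzbakhsh, Z.~Liu, S.~Zhang, \emph{New perspectives on categorical Torelli theorems for del Pezzo threefolds}, arXiv:2304.01321.

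\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HL10]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KLS06]{KLS} D.~Kaledin, M.~Lehn, C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[Kol90]{Kol} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[Kuz09]{Kuz09} A.~Kuznetsov, \emph{Derived categories of Fano threefolds}, Proc. Steklov Inst. Math. \textbf{264} (2009), 110--122.

\bibitem[Kuz19]{Kuz19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

\bibitem[LLPZ24]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

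\bibitem[LPZ23]{LPZ} C.~Li, L.~Pertusi, X.~Zhao, \emph{Derived categories of hearts on Kuznetsov components}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem[Lie06]{Lie} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006), 175--206.

\bibitem[MY26]{MY} Y.~Mizuno, T.~Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[PPZ23]{PPZ} A.~Perry, L.~Pertusi, X.~Zhao, \emph{Moduli spaces of stable objects in Enriques categories}, arXiv:2305.10702.

\end{thebibliography}

\end{document}
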